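\documentclass[aps,prl,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\op}{\mathrm{op}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calO}{\mathcal{O}}

\begin{document}

\title{A Short Proof of Many-Body Localization for a Disordered Quantum Spin Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Imbrie's theorem that limited level attraction implies many-body localization in a strongly disordered Ising chain. Off-diagonal terms are removed according to the size of their energy denominators and are measured in an $\ell^s$ quasi-norm with $s$ small. The disorder is revealed to increasing precision. Its coarse part determines bounds on the matrix elements, and its fine part makes resonances unlikely. No graphical expansion is needed, and no joint distribution of denominators is estimated.
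\end{abstract}

\maketitle

Strong disorder localizes a single quantum particle \cite{Anderson}. Perturbative arguments \cite{Gornyi,Basko} and numerical work \cite{Oganesyan,Pal} indicate that localization can survive interactions at positive energy density, a phenomenon known as many-body localization (MBL). A proof has to control exponentially many transitions on every length scale. It must also show that rare resonant regions do not thermalize their surroundings \cite{Avalanche}.

Imbrie treated both problems for a spin chain, under an assumption on level spacings, in a Letter \cite{ImbriePRL} and a long companion paper \cite{ImbrieJSP}. De Roeck, Giacomin, Huveneers and Pro\'sniak \cite{DRGHP} developed the method for intervals free of resonances and deduced the absence of normal heat conduction. Both proofs expand the Hamiltonian in graphs, separate crowded graphs from straight ones, and estimate many energy denominators jointly. The recent notes \cite{Huveneers} describe the treatment of a chain with many resonant regions as a substantial remaining challenge. Other rigorous results concern fixed energy intervals \cite{ElgartKlein} and the quantum sun model \cite{Sun}.

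Here we prove the theorem of \cite{ImbriePRL} by a simpler route. On $\Lambda=[-K,K']\cap\mathbb Z$ let
\begin{equation}\label{H}
H=\sum_{i=-K}^{K'}h_iS^{\rm z}_i+\gamma\sum_{i=-K}^{K'}\Gamma_iS^{\rm x}_i+\sum_{i=-K-1}^{K'}J_iS^{\rm z}_iS^{\rm z}_{i+1},
\end{equation}
where the $S_i$ are Pauli matrices and $S^{\rm z}_i\equiv1$ outside $\Lambda$. The variables $h_i,\Gamma_i,J_i$ are independent and uniformly bounded, and they have uniformly bounded densities. The hypothesis of limited level attraction involves constants $\nu>0$ and $C<\infty$.

\medskip\noindent
\textbf{Assumption LLA}$(\nu,C)$. \textit{For every box of $n$ sites and every $\delta>0$, the eigenvalues of (\ref{H}) in that box obey}
\begin{equation}
P\Big(\min_{\alpha\ne\alpha'}|E_\alpha-E_{\alpha'}|<\delta\Big)\le\delta^\nu C^n .
\end{equation}

In particular the spectrum is almost surely simple. Write $\langle\cdot\rangle_\alpha$ for the expectation in the eigenstate $\alpha$, and put $\langle\calO;\calO'\rangle_\alpha=\langle\calO\calO'\rangle_\alpha-\langle\calO\rangle_\alpha\langle\calO'\rangle_\alpha$.

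\begin{theorem}\label{thm}
Fix $\nu$, $C$ and an integer $r\ge1$. There is $\kappa>0$ such that, for all sufficiently small $\gamma$, {\bf LLA}$(\nu,C)$ implies the following, uniformly in $\Lambda$. First,
\begin{equation}\label{frozen}
\mathbb E\,\min_\alpha|\langle S^{\rm z}_0\rangle_\alpha|=1-O(\gamma^\kappa).
\end{equation}
Second, let $X,X'$ be intervals of at most $r$ sites each, at distance $d\ge1$. With probability at least $1-(\gamma^\kappa)^{1+\log^2(d+2r)}$, all operators $\calO,\calO'$ of norm at most one supported on $X,X'$ satisfy
\begin{equation}\label{decay}
\max_\alpha|\langle\calO;\calO'\rangle_\alpha|\le\gamma^{d/2}.
\end{equation}
\end{theorem}

The bound (\ref{frozen}) implies the same bound for any normalized average over $\alpha$. For $i\in X$ and $j\in X'$, (\ref{decay}) gives the bound $\gamma^{|i-j|/3}$ of \cite{ImbriePRL}, with the probability stated there. This holds for all $i\ne j$ if the operators act on single sites, and for $|i-j|\ge6r$ in general. Some separation is implicit in \cite{ImbriePRL}, since no such bound can hold for overlapping supports.

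The mechanism is as follows. Each step has a small parameter $q$. We rotate away the transitions whose energy denominator exceeds $q^6$, at the cost of a fixed power of $q$. Our bounds on the matrix elements depend on the disorder only to precision $q$. Given this coarse information, the transitions with smaller denominators typically carry at most a fraction $q$ of the sum of the $s$-th powers of those bounds. The $\ell^s$ quasi-norm then gains a factor $q^{1/s}$, which for small $s$ pays for this step and the next.

Several ingredients are borrowed. Successive local rotations, exact diagonalization of collared resonant blocks, and the use of \textbf{LLA} together with a dilation of the couplings come from \cite{ImbriePRL,ImbrieJSP}. Fractional powers go back to \cite{AM} and are also used in \cite{ImbrieJSP}. The separation of blocks and the recursion for their probability follow \cite{FS,vDK}. Shrinking complex parameter domains and weighted norms on interactions are standard \cite{Poschel,ADHH}, and scale-by-scale conditioning on parameters appears in \cite{Chulaevsky}. The new element is the way the $\ell^s$ norm and the conditioning combine to close the induction. No result from these papers is assumed.

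\medskip
\textit{Proof of Theorem \ref{thm}.} Set $s=10^{-6}$ and $\beta=s/(200r)$. Implied constants may depend on $\nu$, $C$, $r$ and the bounds on the distributions, but never on $\gamma$, $\Lambda$ or the step number.

\medskip
\textit{Interactions.} Adjoin the two frozen sites to $\Lambda$. The bond $(x,x+1)$ is named $x$ and carries the variables $\theta_x=(h_x,\Gamma_x,J_x)$; the first bond carries only $J$. For an interval $I=[u,v]$ with $u<v$, let $|I|$ be the number of its bonds and $I^\circ$ the set of its interior sites. Two intervals \emph{overlap} if they share a bond.

A \emph{transition} on $I$ is an operator $t=|\sigma\rangle\langle\sigma'|\otimes1$, where $\sigma,\sigma'$ are spin configurations on $I$ that agree at both endpoints. Transitions on non-overlapping intervals commute. If $I,I'$ overlap, then $(I\cup I')^\circ=I^\circ\cup I'^\circ$, and a product of transitions on $I$ and $I'$ is either zero or a \emph{single} transition on $I\cup I'$.

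An \emph{interaction} is a formal sum $\Phi=\sum_I\Phi_I$ of \emph{terms} $\Phi_I=\sum_{t\text{ on }I}\Phi(t)\,t$. The coefficients are functions of $\theta$ on a domain specified below. The \emph{mass}
\[
m(\Phi_I)=\sum_{t\text{ on }I}\sup|\Phi(t)|^s
\]
is subadditive, and it is submultiplicative for overlapping intervals. Also $\|\Phi_I\|_\op\le m(\Phi_I)^{1/s}$. Give each site a weight $\mu(x)$, and define
\begin{equation}\label{norm}
\mu(x)=b+0.7\cdot\mathbf 1(x\notin Z),\qquad \mu(I)=\sum_{x\in I^\circ}\mu(x),\qquad \|\Phi\|=\sup_I\gamma^{-\mu(I)}m(\Phi_I)^{1/s}.
\end{equation}
Then $\|\cdot\|^s$ obeys the triangle inequality. Initially $b=2\beta$ and $Z=\varnothing$. During the construction $b$ decreases but stays above $\beta$, and $Z$ grows by the addition of \emph{zones} around resonances. Neither change increases a norm. The sum of $\gamma^{\beta|I^\circ|}$ over the intervals containing a given site is $O(1)$.

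\medskip
\textit{Multi-scale iteration.} In step $j=0,1,2,\dots$ we use
\[
\ell=\ell_j=1000^{\,j-1},\qquad q=q_j=\gamma^{\ell},\qquad \tau=\frac{s\beta}{10(j+1)^2}.
\]
Thus $q_{j+1}=q^{1000}$. A factor $e^{O(\ell)}$ is called \emph{harmless}; for small $\gamma$ it is less than $q^{-s/2}$. Constants and fixed powers of $\ell$ and $1/\tau$ are harmless.

The \emph{cell of size $\rho$} is the dyadic cube, with side in $(\rho/2,\rho]$, that contains the actual disorder. Let $\calD(\rho)$ be its complex $\rho$-neighborhood in the maximum norm. At the start of step $j$ we will have
\[
U^{-1}HU=D+V+B,
\]
where $D,V,B$ are interactions, $D$ is diagonal, and the following hold.
\begin{enumerate}
\item[(i)] All discrete choices made so far are determined by the cell of size $q$. With these choices fixed, the coefficients on $I$ are analytic on $\calD(q)$, depend only on the $\theta_x$ with $x$ a bond of $I$, and are homogeneous of degree one. For real $\theta$, each term is real symmetric and $U$ is orthogonal.
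\item[(ii)] $\|V\|\le q^{100}$ and $\|D\|,\|B\|\le q^{-1}$, with suprema over $\calD(q)$.
\item[(iii)] Certain bonds are \emph{marked}, and $B_I=0$ unless $I$ contains a mark.
\item[(iv)] For any configurations $\sigma\ne\sigma'$ there is a derivative $\partial$ with $|\partial(D(\sigma)-D(\sigma'))|\ge q/2$ throughout the cell of size $q$. Either $\partial=\partial/\partial h_x$ for a site $x$ where $\sigma,\sigma'$ differ, or $\partial=\sum_{x\in W}\theta_x\cdot\nabla_{\theta_x}$ for an interval $W$ of $O(\ell)$ bonds containing such a site.
\end{enumerate}
For $j=0$ take $U=1$ and $B=0$. Put $h_xS^{\rm z}_x+J_xS^{\rm z}_xS^{\rm z}_{x+1}$ in $D$, on the bond $x$. Put $\gamma\Gamma_xS^{\rm x}_x$ in $V$, on $[x-1,x+1]$. Then $\|V\|=O(\gamma^{0.3-2\beta})\le q_0^{100}$, and (i)--(iv) hold.

\begin{lemma}\label{rot}
Let $\|A\|\le q$, and let $G=\prod_Ie^{A_I}$ in lexicographic order. Then
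\[
G^{-1}\Phi G=\Phi+R_1(\Phi)=\Phi+[\Phi,A]+R_2(\Phi),\qquad \|R_p(\Phi)\|\le q^{-1}\|A\|^p\|\Phi\|,
\]
where $b$ is lowered by $\tau$ in the norm on the left. The interval of each contribution to $R_p(\Phi)$ contains that of the term of $\Phi$ from which it arose.
\end{lemma}

\begin{proof}
Expand each conjugation in commutators. A contribution to $R_p$ is specified by a term of $\Phi$ and by the numbers $n_I$ of commutators with each $A_I$, where $\sum n_I\ge p$. It vanishes unless each new interval overlaps the union of the earlier ones. We assign it to the final union $I'$.

Lower $b$ by $\tau/2$ and put $a_I=2\gamma^{-s\mu(I)}m(A_I)$. Then $a_I\le2\|A\|^se^{-s\tau|I^\circ|/2}$. Hence $\sum_{I\subset I'}a_I\le\xi|I'|$, where $\xi=2\|A\|^s(1+2/(s\tau))\le s\tau/8$. Since $\mu$ is subadditive on overlapping intervals,
\[
\gamma^{-s\mu(I')}m\big(R_p(\Phi)_{I'}\big)\le|I'|^2\|\Phi\|^s\Big(\sum_{I\subset I'}a_I\Big)^p\prod_{I\subset I'}\frac1{1-a_I}\le|I'|^{2+p}\xi^pe^{2\xi|I'|}\|\Phi\|^s .
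\]
Lowering $b$ by another $\tau/2$ supplies a factor $e^{-s\tau|I'^\circ|/2}$. The supremum over $I'$ is then a harmless multiple of $\|A\|^{ps}\|\Phi\|^s$.
\end{proof}

\textit{Perturbation theory.} Begin step $j$ by lowering $b$ by $\tau$. Call an off-diagonal transition on $I$ \emph{long} if $|I^\circ|>M=\ell/(s\tau)$. The other off-diagonal transitions will be \emph{padded}. For $j\ge1$ this means the following. Extend $I$ on each side by the fewest bonds for which the new interior sites have weight at least $9\ell$, stopping if the chain ends. Then expand the transition as a sum of transitions on the larger interval. Each of the two collars has weight at most $10\ell$ and contains $O(\ell)$ sites. So padding costs at most $q^{-21}$ in norm. For $j=0$ padding does nothing.

For a padded transition $t=|\sigma\rangle\langle\sigma'|$ on $I$, define
\[
\omega_t=\sum_{I'\subset I}\big(D_{I'}(\sigma)-D_{I'}(\sigma')\big),\qquad T_t\Phi=\sum_{I'}[D_{I'},\Phi].
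\]
The second sum is over the $I'\not\subset I$ that contain a site flipped by $t$. Consider interactions $\Phi$ whose transitions restrict to $t$ on $I$ and flip no other spin. The map $T_t$ preserves this class, and $[D,\Phi]=(\omega_t+T_t)\Phi$ on it.

For $j=0$ we have $T_t=0$. For $j\ge1$, each $I'$ in $T_t$ covers a whole collar. The weight of that collar is counted twice when intervals are joined, which gains a factor $q^9$. Hence $T_t$ multiplies the total weighted mass $\sum_{I''}\gamma^{-s\mu(I'')}m(\Phi_{I''})$ by at most
\begin{equation}\label{T}
2q^{9s}\sum_{I'}\gamma^{-s\mu(I')}m(D_{I'})\le q^{7s}.
\end{equation}
Here we used $\|D\|\le q^{-1}$. The sum over $I'$ costs a harmless factor, because $b$ has been lowered.

Introduce variables $\chi_t\in\{0,1\}$ and $g_t\in\mathbb C$ with $|g_t|\le2q^{-6}$. They will be chosen later so that $g_t\omega_t=1-\chi_t$. \emph{For now they are free, and the suprema in $m$ run over them as well as over $\calD(q)$.}

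Starting from $V^{(0)}=V$ and $L^{(0)}=0$, perform the following for $n=0,\dots,1/s-1$. Let $P^{(n)}$ be the result of padding the off-diagonal transitions of $V^{(n)}$ that are not long. Put
\begin{align}
A^{(n)}&=-\sum_tP^{(n)}(t)\,g_t\sum_{p\ge0}(-g_tT_t)^p\,t,\nonumber\\
L^{(n+1)}&=L^{(n)}+(\text{diagonal and long parts of }V^{(n)})+\sum_t\chi_tP^{(n)}(t)\,t,\label{round}\\
V^{(n+1)}&=R_2(D)+R_1\big(V^{(n)}+L^{(n)}\big),\nonumber
\end{align}
with $R_1,R_2$ formed from $A^{(n)}$.

By (\ref{T}) the series in $A^{(n)}$ converges geometrically. Its part on an interval $I'$ comes from transitions on at most $|I'|^2$ subintervals, and we absorb this factor by lowering $b$ by $\tau$. Thus $\|A^{(n)}\|\le q^{-7}\|P^{(n)}\|\le q^{-28}\|V^{(n)}\|$. Lemma \ref{rot} now gives, by induction on $n$,
\begin{equation}\label{rounds}
\|V^{(n)}\|\le q^{100+n},\qquad\|P^{(n)}\|\le q^{79+n},\qquad\|L^{(n)}\|\le q^{78}.
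\end{equation}
Indeed, the two parts of $V^{(n+1)}$ are bounded by $q^{42}\|V^{(n)}\|$ and $q^{48}\|V^{(n)}\|$. The point of keeping $\chi,g$ free is that the numbers
\begin{equation}\label{major}
\pi(t)=\sum_n\sup|P^{(n)}(t)|^s
\end{equation}
depend on the disorder only through the cell of size $q$.

\medskip
\textit{Resonances.} Now reveal the cell of size $q^{10}$. Call a padded $t$ \emph{slow} if $|\omega_t|<q^6$ at the center of this cell. For slow $t$ take $\chi_t=1$ and $g_t=0$. Otherwise take $\chi_t=0$ and $g_t=1/\omega_t$.

We have $|\omega_t|\le q^{-2}$ on $\calD(q)$. By the Schwarz lemma, $\omega_t$ stays within $4q^7$ of its central value on $\calD(q^{10})$. So $|g_t|\le2q^{-6}$ there, and all the bounds above apply on this smaller domain. Moreover
\[
[D,A^{(n)}]=-\sum_t(1-\chi_t)P^{(n)}(t)\,t .
\]
Therefore the rotation of Lemma \ref{rot} takes $D+V^{(n)}+L^{(n)}$ to $D+V^{(n+1)}+L^{(n+1)}$. We apply these rotations to $B$ as well and append them to $U$. Each $A^{(n)}_I$ is homogeneous of degree zero. It is real antisymmetric for real $\theta$, because transposition reverses the signs of $\omega_t$ and $T_t$.

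Call an interval $I$ \emph{resonant} if
\begin{equation}\label{res}
\sum_{t\text{ on }I,\ t\text{ slow}}\pi(t)>q\sum_{t\text{ on }I}\pi(t).
\end{equation}
Mark the leftmost bond of each resonant interval, and move its slow transitions from $L^{(1/s)}$ into $B$. Move the diagonal part of $L^{(1/s)}$ into $D$. The new $V$ consists of $V^{(1/s)}$ and the remaining slow and long transitions.

The remaining slow transitions have norm at most $q^{1/s}q^{78}$, since (\ref{res}) fails on their intervals. The long ones gain a factor $\gamma^{\tau M}=q^{1/s}$ when we lower $b$ by $\tau$ once more. Thus on $\calD(q^{10})$,
\begin{equation}\label{after}
\|V\|\le q^{1/s},\qquad\|D\|,\|B\|\le q^{-2},\qquad\|D_{\rm new}-D_{\rm old}\|\le q^{78}.
\end{equation}
This restores (i)--(iii) for step $j+1$. We have lowered $b$ by $(2/s+2)\tau\le\beta/(4(j+1)^2)$, and the sum of these amounts over $j$ is less than $\beta$.

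\begin{lemma}\label{mark}
A given bond receives a mark in step $j$ with probability at most $q_j$.
\end{lemma}

\begin{proof}
Condition on the cell of size $q$. This fixes the numbers $\pi(t)$ and the functions $\omega_t$. Take a padded $t$ on $I$, and extend its two configurations to $\sigma,\sigma'$ that agree outside $I$. With $D$ as at the start of the step, (\ref{T}) shows that $D(\sigma)-D(\sigma')-\omega_t$ is at most $q^7$ on $\calD(q)$. So (iv) and Cauchy's estimate give $|\partial\omega_t|\ge q/4$ on the cell.

Let $\theta_W$ be the $n=O(\ell)$ variables on the interval $W$ of (iv); if $\partial=\partial/\partial h_x$, let $W$ be the bond $x$. Fix all other variables. Let $E$ be the set of $\theta_W$ in the cell for which $|\omega_t|<2q^6$. If $t$ is slow, then the actual $\theta_W$ lies in $E$.

The flow $\phi_\lambda$ of $\partial$ is a translation or a dilation. Each flow line meets the cell in a segment, on which $\omega_t$ is monotone. So it spends time at most $16q^5$ in $E$. For $0\le\lambda\le q$, the set $\phi_\lambda E$ has volume at least $\mathrm{vol}\,E$ and lies in a fixed cube of side $O(q)$. By Fubini's theorem,
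\[
q\,\mathrm{vol}\,E\le\int_0^q\mathrm{vol}(\phi_\lambda E)\,d\lambda\le16q^5\,(O(q))^n .
\]
The densities are bounded, so the conditional probability that $t$ is slow is at most $16q^4Y_W$. Here $Y_W=(cq)^n/P(\text{cell of }\theta_W)$ for a constant $c$. For each fixed $W$ there are at most $(O(1/q))^n$ cells, so $\mathbb E\,Y_W$ is harmless.

Average over $t$ with weights proportional to $\pi(t)$, and apply Markov's inequality. The probability of (\ref{res}) is at most $16q^3\sum_W\mathbb E\,Y_W$, where $W$ runs over the intervals of $O(\ell)$ bonds that meet $I$. Since $|I|\le M+O(\ell)$, the number of these $W$ is harmless. So is the number of $I$ with a given leftmost bond.
\end{proof}

\textit{Resonant blocks.} Marks are removed only at the end of the steps $j=k^2$ with $k\ge k_0$, where $k_0$ is a large constant independent of $\gamma$. In such a step put
\[
w=w_k=3\ell_{k^2}/s,\qquad\Delta_k=w_{k+1}/10=1000^{2k+1}w_k/10 .
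\]
Link two marks if their distance is at most $\Delta_k$. This divides the marks into \emph{clusters}.

To each cluster of diameter at most $w$ we associate three nested intervals of \emph{generation} $k$. The \emph{block} $Q$ extends the cluster by at least $w$ bonds on each side, as far as the first sites outside all earlier zones. The \emph{window} $W$ extends $Q$ by $w$ bonds on each side. The \emph{zone} extends $W$ by another $w$ bonds on each side. These intervals are constructed in $\mathbb Z$ and then intersected with the chain.

Suppose that zones of each generation $i<k$ have at most $10w_i$ sites. Among any $n\ge w_k$ consecutive sites, they then cover at most
\begin{equation}\label{sparse}
\sum_{i<k}10w_i\,(n/\Delta_i+2)\le n/10 .
\end{equation}
Hence $Q$ extends the cluster by at most $2w$ bonds on each side, and the new zones have at most $10w$ sites. This proves (\ref{sparse}) for all $k$ by induction.

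Call a term on $I$ \emph{wide} if $|I^\circ|\ge w$. By (\ref{sparse}), before the new zones are added to $Z$,
\begin{equation}\label{wide}
\sum_{I\ni x,\ |I^\circ|\ge w}\gamma^{\mu(I)}=O(\gamma^{0.63w})\le q^{1/s+10}.
\end{equation}

Let $F$ be the sum of the non-wide terms of $D$ that overlap $Q$ and the non-wide terms of $B$ that contain a mark of the cluster. It lives on $W$ and flips only spins in $Q^\circ$. So it splits into \emph{sectors}, labeled by the spins in $W\setminus Q^\circ$. We \emph{accept} the cluster if, at the center of the cell of size $q^{20}$, the eigenvalues of $F$ within each sector are at least $q$ apart. Any other cluster keeps its marks and produces no block or zone.

Since $\|F\|_\op\le q^{-3}$ on $\calD(q^{10})$, the matrix $F$ stays within $4q^7$ of its central value on $\calD(q^{20})$. For an accepted cluster, the eigenvalues in each sector therefore remain $q/2$ apart. Their Riesz projections $\Pi$ are analytic and within $O(q^6)$ of their central values. If $v$ runs through the real unit eigenvectors at the center, the vectors $\Pi v/(v^{\rm T}\Pi v)^{1/2}$ form a matrix $\Omega_Q$ that diagonalizes $F$. It is analytic and homogeneous of degree zero, satisfies $\Omega_Q^{\rm T}\Omega_Q=1$, is real for real $\theta$, and has entries bounded by $2$.

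Conjugate by $\Omega=\prod_Q\Omega_Q$, append $\Omega$ to $U$, erase the marks of the accepted clusters, and add their zones to $Z$. The interval of each term is enlarged by the windows it overlaps. The effect on norms is governed by two facts.
\begin{enumerate}
\item[(a)] Each window costs at most $q^{-1}$. Its new weight contributes at most $\gamma^{-20\beta w}\le q^{-0.3}$. The masses of $\Omega_Q^{\pm1}$ are harmless, and so is the number of intervals with the same enlargement.
\item[(b)] If $I^\circ$ contains $w$ consecutive sites of a new zone, then by (\ref{sparse}) that zone reduces $\mu(I)$ by at least $0.63w$. This gains a factor $q^{1/s+10}$. It applies to a term that overlaps the window but is not contained in the zone, and to a wide term that overlaps the block.
\end{enumerate}
In particular $\|\Omega^{-1}\Phi\Omega\|\le q^{-1}\|\Phi\|$, since a term that overlaps several windows has the gain (b) from each.

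The new $D$ consists of the terms $\Omega_Q^{-1}F\Omega_Q$ on the windows and the old terms of $D$ that overlap no new block. The latter commute with $\Omega$. The new $B$ is the conjugate of those terms of $B$ that contain a surviving mark. What remains goes into $V$: it is the conjugate of the old $V$ and of certain wide terms that overlap a new block. By (\ref{after}), (a) and (b), on $\calD(q^{20})$ we have
\[
\|V\|\le q^{1/s-2}\le q_{j+1}^{100},\qquad\|D\|,\|B\|\le q^{-5}\le q_{j+1}^{-1}.
\]
So (i)--(iii) again hold for step $j+1$.

We also record the effect of step $j$ on an interaction $\Phi$ all of whose intervals contain a bond $x$. This property of $\Phi$ is preserved. By Lemma \ref{rot}, (a) and (b),
\begin{equation}\label{obs}
\begin{aligned}
\|\Phi_{\rm new}\|&\le q^{-2}\|\Phi\|&&\text{always},\\
\|\Phi_{\rm new}-\Phi\|&\le q\,\|\Phi\|&&\text{unless a new zone contains }x.
\end{aligned}
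\end{equation}

\medskip
\textit{Motion of energy differences.} We now verify (iv). Partition $\Lambda$ into \emph{units}: the interiors of the maximal blocks created so far, and the remaining single sites. Each unit has a derivative $\partial$, a diagonal operator $f$ and a number $\eta$.

A single site $x$ has generation $0$ and zone $\{x\}$. We give it $\partial=\partial/\partial h_x$, $f=S^{\rm z}_x$ and $\eta=1$.

A block $Q$ created in step $i$ is given $\partial=\sum_{x\in W}\theta_x\cdot\nabla_{\theta_x}$ and $\eta=q_i/2$. Its $f$ is obtained by applying $\partial$ to the terms of $D$ inside its zone, at the end of step $i$. Euler's identity gives $\partial(\Omega_Q^{-1}F\Omega_Q)=\Omega_Q^{-1}F\Omega_Q$, and no other term of that $D$ involves the spins in $Q^\circ$.

So in both cases $f$ depends only on the spins in the zone. If we change the spins of the unit and keep the rest of its zone fixed, $f$ changes by at least $\eta$. We claim that, as long as the unit exists,
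\begin{equation}\label{witness}
\|\partial D-f\|_\op\le\eta/8\quad\text{on the current cell.}
\end{equation}

For a site, the left side is initially zero. For a block, it initially comes from terms that overlap $W$ and leave the zone. These are wide, so by (\ref{wide}) and Cauchy's estimate they contribute at most $q_i^{60}$. In each later step $j$, the change of $D$ in (\ref{after}) contributes at most $q_j^{60}$, again by Cauchy's estimate.

It remains to consider the creation of later blocks. The endpoints of such a block avoid all earlier zones. So the block either swallows the unit or has its interior disjoint from the unit's zone. If the unit survives, then $f$ commutes with $\Omega$. Also $\partial$ annihilates the terms of $B$ included in $F$, since these involve none of its variables. Let $D'$ be the sum of the wide terms of $D$ that overlap a new block. The first-order formula for simple eigenvalues gives
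\[
\partial D_{\rm new}-f=\text{diagonal part of }\ \Omega^{-1}\big(\partial D-f-\partial D'\big)\Omega .
\]
For real $\theta$ the matrix $\Omega$ is orthogonal. Hence the error grows by at most $\|\partial D'\|_\op$, which is at most $q_j^{60}$ by (\ref{wide}) and Cauchy's estimate. Summing these errors proves (\ref{witness}).

Given $\sigma\ne\sigma'$, choose a unit of lowest generation on which they differ. The rest of its zone is covered by units of lower generation, so $\sigma=\sigma'$ there. By (\ref{witness}), $|\partial(D(\sigma)-D(\sigma'))|\ge3\eta/4$. This is at least $q/2$ in every step that follows the creation of the unit. Thus (iv) holds, and the inductive construction is complete.

\medskip
\textit{Level spacing.} So far \textbf{LLA} has not been used. It serves to show that small clusters are usually accepted.

\begin{lemma}\label{gap}
In step $j=k^2$, a given bond $x$ belongs to a cluster of diameter at most $w$ that is not accepted with probability at most $q^{\nu/2}$.
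\end{lemma}

\begin{proof}
On this event, at the actual disorder, $F$ has orthonormal eigenvectors $\psi,\psi'$ in one sector whose eigenvalues differ by at most $2q$. The operator $N=|\psi\rangle\langle\psi'|$ on $W$ satisfies $N^2=0$, $\|N\|_\op=1$ and $\|[F,N]\|_\op\le2q$. Any other term of $D+V+B$ that fails to commute with $N$ overlaps $W$, and it is either wide or part of $V$. By (\ref{after}) and (\ref{wide}), $N'=UNU^{-1}$ satisfies $\|[H,N']\|_\op\le3q$.

For a Pauli matrix $S_y$, (\ref{obs}) gives $\|U^{-1}S_yU\|\le q^{-1}$. Only its terms that reach $W$ fail to commute with $N$. So for $y$ far from $W$,
\[
\|[N',S_y]\|_\op=O\big(q^{-1}\gamma^{\beta\,\mathrm{dist}(y,W)/2}\big).
\]
Let $\Lambda'=\Lambda\cap[x-2w/\beta,\,x+2w/\beta]$. The sum of these bounds over $|y-x|\ge2w/\beta-1$ is at most $q^{10}$. The difference $H-H_{\Lambda'}$ is a sum of products of one or two Pauli matrices at such sites, so $\|[H_{\Lambda'},N']\|_\op\le4q$.

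Let $N''$ be the normalized partial trace of $N'$ over $\Lambda\setminus\Lambda'$. It is obtained by averaging over conjugations by the Pauli matrices outside $\Lambda'$. Hence $\|N''-N'\|_\op\le q$ and $\|[H_{\Lambda'},N'']\|_\op\le4q$.

Suppose that all level spacings of $H_{\Lambda'}$ exceed $100\cdot2^{|\Lambda'|}q$. In the eigenbasis of $H_{\Lambda'}$, the off-diagonal part of $N''$ then has norm at most $1/25$. So $N'$ is within $1/10$ of a normal operator $N_0$. This is impossible: $\|N_0^2\|_\op=\|N_0\|_\op^2\ge0.81$, whereas $N'^2=0$ forces $\|N_0^2\|_\op\le0.21$.

The box $\Lambda'$ is deterministic and has $O(\ell)$ sites. By \textbf{LLA}, the probability of a smaller spacing is at most $e^{O(\ell)}q^\nu\le q^{\nu/2}$.
\end{proof}

\textit{Diluteness of blocks.} The construction is local. In step $j$, the coefficients, marks and zones on an interval are determined by the previous data and the disorder within distance $M+O(\ell)$ of it. When blocks are formed, this distance increases by $\Delta_k+O(w_k)$. Sum over the steps, and take $k_0$ large. Then the event that $x$ is marked after step $k^2$ depends only on the disorder within distance $2\Delta_k$ of $x$. Let $p_k$ be the maximum over $x$ of its probability, and put $\epsilon_k=\sum_{j>k^2}q_j$.

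Suppose that $x$ is marked after step $(k+1)^2$. Then either the event of Lemma \ref{gap} occurred, or the cluster of $x$ had diameter greater than $w_{k+1}$. In the second case there was a mark $x'$ with
\[
5\Delta_k=w_{k+1}/2<|x-x'|\le w_{k+1}/2+\Delta_{k+1}.
\]
Either one of $x,x'$ received a mark after step $k^2$, or both were marked at the end of that step. The last two events are independent. By Lemmas \ref{mark} and \ref{gap},
\[
p_{k_0}\le2q_0,\qquad p_{k+1}\le4\Delta_{k+1}\,(p_k^2+2\epsilon_k)+q_{(k+1)^2}^{\nu/2}.
\]
Now $\log\Delta_k=O(k^2)$, while $\ell_{k^2}$ grows faster than any exponential in $k$. By induction, $p_k\le\gamma^{\kappa_1(3/2)^k}$ for a small constant $\kappa_1>0$ and all small $\gamma$.

A zone of generation $i$ lies within $10w_i$ of a mark that was present when it was formed. A given bond carries such a mark with probability at most $p_{i-1}+\epsilon_{i-1}$, or at most $2q_0$ if $i=k_0$. Summing over $i\ge k$, we find a constant $\kappa_2>0$ such that, for any set $Y$ of at most $2w_{k+1}$ consecutive sites,
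\begin{equation}\label{dilute}
P(\text{a zone of generation}\ge k\text{ meets }Y)\le\gamma^{\kappa_2(3/2)^k}.
\end{equation}

\medskip
\textit{Expectations in eigenstates.} Since $\Lambda$ is finite and $\sum p_k<\infty$, almost surely $B=0$ after step $k^2$ for all large $k$. Also $V\to0$. By compactness, a subsequence of the orthogonal matrices $U$ converges to one that diagonalizes $H$. The spectrum is simple, so the columns of this limit are the eigenstates. It therefore suffices to prove our bounds for the vectors $U|\sigma\rangle$, uniformly in $\sigma$ and in the step.

Place $S^{\rm z}_0$ on the bond $0$; its norm is $O(1)$. By (\ref{dilute}), with probability $1-\gamma^{\kappa_2}$ no zone ever contains this bond. Then (\ref{obs}) gives $\|U^{-1}S_0^{\rm z}U-S^{\rm z}_0\|_\op=O(q_0)$ at every step. This proves (\ref{frozen}).

For (\ref{decay}), place $\calO$ on the interval whose interior is $X$. Its initial norm is $O(\gamma^{-(0.7+2\beta)|X|})$. Do the same for $\calO'$. Let $\Phi=U^{-1}\calO U$ and $\Phi'=U^{-1}\calO'U$, and let $Y$ be the convex hull of $X\cup X'$. In a basis state $\sigma$, the connected correlation of $\Phi_I$ and $\Phi'_{I'}$ is
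\[
\sum_{\sigma'\ne\sigma}\langle\sigma|\Phi_I|\sigma'\rangle\langle\sigma'|\Phi'_{I'}|\sigma\rangle .
\]
It vanishes unless $I^\circ$ and $I'^\circ$ intersect. In that case they cover $Y$, and they cover one of its sites twice. Summing over these pairs gives
\begin{equation}\label{cov}
|\langle\sigma|\Phi\Phi'|\sigma\rangle-\langle\sigma|\Phi|\sigma\rangle\langle\sigma|\Phi'|\sigma\rangle|\le\|\Phi\|\,\|\Phi'\|\sum_{I,I'}\gamma^{\mu(I)+\mu(I')}.
\end{equation}

Let $k\ge k_0$ be the largest integer with $w_k\le d$, or $k=k_0$ if there is none. We may assume $w_{k_0}\ge100r$, so that $|Y|\le2w_{k+1}$. Exclude the event in (\ref{dilute}). Since $\log(d+2r)=O(k^2)$, its probability is at most $(\gamma^\kappa)^{1+\log^2(d+2r)}$ for a small constant $\kappa>0$.

If $k=k_0$, no zone meets $Y$. By (\ref{obs}) the norms of $\Phi,\Phi'$ have grown by a factor $O(1)$, and the sum in (\ref{cov}) is $O(\gamma^{0.7(|X|+|X'|+d)})$. So (\ref{cov}) is $O(\gamma^{0.7d-4\beta r})$.

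If $k>k_0$, then $d\ge w_k\ge100r$. By (\ref{obs}) each norm has grown by at most $O(1)\prod_{j\le(k-1)^2}q_j^{-2}\le\gamma^{-d/100}$. By (\ref{sparse}) the sum in (\ref{cov}) is $O(\gamma^{0.63d})$. So (\ref{cov}) is $O(\gamma^{0.63d-2r-d/50})=O(\gamma^{0.59d})$.

In both cases the bound is at most $\gamma^{d/2}$ for small $\gamma$. This proves Theorem \ref{thm}. \hfill$\square$

\medskip
To summarize, products of transitions are handled deterministically by the submultiplicativity of the $\ell^s$ mass. Resonances are handled one interval and one scale at a time, by Markov's inequality in the fine part of the disorder. Their rare clusters are diagonalized exactly. Limited level attraction remains a hypothesis, and it is used only to supply gaps in those clusters and simplicity of the spectrum.

\end{document}
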